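# Third-order equation of state and contact relation for the transverse profile of a quasi-two-dimensional gas of fermionic dimers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tightly bound fermionic dimers in a transverse harmonic trap at zero temperature. We obtain the energy and the transverse width through third order in the ratio of the dimer scattering length to the oscillator length, with no adjustable parameter. Quantum fluctuations oppose the confinement-induced three-body attraction of Gross–Pitaevskii theory and become comparable to it at moderate coupling. At low density we determine the whole transverse profile without expanding in the coupling: it is the oscillator Gaussian plus the two-dimensional contact times an explicit function. We also find the populations of all transverse levels and show that odd levels are occupied at the same order as even ones.

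---

Dimers of fermionic atoms remain long-lived when their repulsion is strong [1], so they give access to Bose gases beyond mean field. Midei, Boronat and Astrakharchik [2] recently simulated them in a transverse harmonic trap by fixed-node diffusion Monte Carlo. They described the energy by adding a Gross–Pitaevskii (GP) confinement correction [3] to the equation of state of the two-dimensional (2D) Bose gas [4,5]. They obtained the transverse width from the GP functional. In powers of the scattering length $a$ over the oscillator length $l$, this description is complete through second order for the energy and through first order for the width.

Other work covers parts of the next orders. The deformation of the condensate has been treated within GP theory [3,6]. Ilg *et al.* [7] calculated the Bogoliubov energy in a periodic box, and in a harmonic trap for a model whose condensate stays Gaussian. For that model they noted a correction $\propto n^3\ln n$, with $n$ the density. Related calculations exist for mixtures [8]. Third-order effective interactions are known for potentials of zero mean [9] and for isotropic traps [10]. The 2D contact [11] has been related to its three-dimensional (3D) counterpart [12]. To our knowledge, the third-order energy of the harmonically confined single-component gas has not been given, nor has an analytical theory of its transverse profile beyond mean field.

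In this Letter we derive both. They follow from one two-body result, the response of the 2D scattering length to an arbitrary small change of the trap. We use low-energy effective theory and the loop expansion, so the remainders quoted below come from power counting and are not rigorous bounds.

The system is a balanced gas of fermions of mass $m_F$, scattering length $a_F>0$ and effective range $r_F$, confined along $z$ with frequency $\omega$. The dimers have mass $m=2m_F$, number $N$ and areal density $n$. We set $\hbar=m=\omega=1$, so that $l=\sqrt{\hbar/m\omega}=1$, and take $a_F\ll1$. The dimers are then bosons with Hamiltonian

$$
\hat H=\sum_i\frac{-\nabla_i^2+z_i^2}{2}+\sum_{i<j}V_{dd}(\mathbf r_{ij})+N\varepsilon_b(\omega). \tag{1}
$$

Here $\varepsilon_b(\omega)$ is the internal energy of one trapped dimer. The phase shift of $V_{dd}$ obeys $k\cot\delta=-1/a+rk^2/2$, with $a=0.5986\,a_F+0.105\,r_F$ and $r=0.133\,a_F+0.51\,r_F$ [1,13].

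No other scattering parameter enters through third order, as dimensional analysis shows [14]. The three-dimer coupling is of order $a_F^4$. The shape parameter, $d$-wave scattering and the effect of the trap curvature on a collision first enter at order $a_F^5$.

The 2D scattering length is given by the Petrov–Shlyapnikov formula [15], with the 3D amplitude taken at the collision energy [16]. At threshold this is the relative zero-point energy, so $k^2=1/2$ and

$$
\ln\frac{4e^{-2\gamma}}{a_{2D}^2}=\frac1\alpha+b,\qquad
\frac1\alpha=\sqrt{2\pi}\left(\frac1a-\frac r4\right),\qquad b=\ln\frac B\pi . \tag{2}
$$

Here $\gamma$ is Euler's constant and $B=0.9049$. The range correction written in Ref. [2] amounts to $+r/2$ in place of $-r/4$; with the above convention for $r$, the collision energy requires the latter. We also define

$$
\lambda=4\pi\alpha n,\qquad \mathcal L=\ln\lambda-b . \tag{3}
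$$

Thus $\lambda$ is the mean-field chemical potential. At fixed $n$, both $\alpha$ and $\lambda$ are of first order in $a$. Remainders are quoted up to powers of logarithms.

Our first result is the energy per dimer (Appendices A, C and D),

$$
\boxed{\;\frac EN=\varepsilon_b(\omega)+\frac12+\frac{E_{2D}}N-S\lambda^2+\alpha\lambda^2\left(\beta-6S\mathcal L\right)+\kappa\lambda^3+O(\alpha^4).\;} \tag{4}
$$

The constants are $S=\ln(8-4\sqrt3)=0.06934$, $\kappa=0.01819$ and $\beta=0.873$. Exact expressions for the last two are given in Eqs. (A4) and (C7). The term $E_{2D}$ is the known energy of the strictly 2D gas, which in these variables reads

$$
\frac{E_{2D}}N=\frac\lambda2\left\{1+\alpha\left(\mathcal L+\tfrac12\right)+\alpha^2\left[(\mathcal L+1)^2-c\right]\right\}+O(\alpha^4), \tag{5}
$$

with the Mora–Castin constant $c\simeq2.55$ [4].

The attraction $-S\lambda^2$ is the correction used in Refs. [2,3]. The next term in Eq. (4) is its modification by quantum fluctuations, and the last is a mean-field four-body repulsion. Since $\beta/S\simeq12.6$, fluctuations matter early. As an example, take $r_F=0$, $nl^2=1/4$ and $a_F=0.3\,l_F$, where $l_F=\sqrt2\,l$. Then $\alpha=0.10$ and $\lambda=0.32$, and the three terms are $-0.0071$, $+0.0086$ and $+0.0006$. At this order the confinement correction therefore has the opposite sign to the GP prediction.

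Our second result is the width $\sigma^2=2\langle z^2\rangle$ of the atomic cloud (Appendix D),

$$
\boxed{\;\begin{aligned}
\sigma^2={}&1+\frac{\langle z_d^2\rangle}{2}
+\frac\lambda2\left[1+2\alpha\mathcal L+\frac{ar}2+\alpha^2\left(3\mathcal L^2+4\mathcal L+1-3c\right)\right]\\
&+\alpha\lambda^2\left(\beta+6S-6S\mathcal L\right)-\kappa\lambda^3+O(\alpha^4).
\end{aligned}\;} \tag{6}
$$

Here $z_d$ is the transverse separation of the atoms in a free dimer, and $\langle z_d^2\rangle=a_F^2/6$ for $r_F=0$. The first-order part, $\sigma^2=1+\lambda/2$, is the result of Ref. [2]. GP theory contributes nothing to $\sigma^2$ at second order. That order consists of the fluctuation term $\alpha\lambda\mathcal L$ and the size of the dimer.

At low density we can obtain the full profile without expanding in $\alpha$ or $\alpha\mathcal L$. Replace the trap by a nearby potential $V(z)$ with ground-state energy $\varepsilon_0[V]$. Well below the transverse gap, the system is a 2D gas of the same mass with scattering length $a_{2D}[V]$. Its energy per area is

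$$
e[V]=n\,\varepsilon_0[V]+e_{2D}(n,a_{2D}[V])+\dots
$$

The omitted derivative and three-body couplings carry one more power of $n$. By the Hellmann–Feynman theorem, the density of dimers is

$$
n(z)=n\,\phi_0^2(z)+\mathcal C\,\frac{\delta\ln a_{2D}^2}{\delta V(z)},\qquad
\mathcal C=\frac{\partial e_{2D}}{\partial\ln a_{2D}^2}. \tag{7}
$$

Here $\phi_0^2=e^{-z^2}/\sqrt\pi$, and $\mathcal C$ is the 2D contact density [11] up to normalization. Appendix B evaluates the functional derivative exactly in $\alpha$, which gives our third result:

$$
\boxed{\;n(z)=\phi_0^2(z)\left[n+2\mathcal C\sum_{k\ge1}\frac{(-1/8)^k}{k!}H_{2k}(z)\left(K_k-\frac{\alpha^{-1}-2}{k}-\sqrt{\frac\pi2}\,r\right)\right].\;} \tag{8}
$$

The $H_{2k}$ are Hermite polynomials, and the $K_k$ are pure numbers,

$$
K_k=\int_0^\infty\frac{ds}{s\sqrt{1-e^{-2s}}}\int_0^s d\tau\left(\zeta^k-\frac\zeta k\right),\qquad
\zeta=1-\frac{2\sinh\tau\,\sinh(s-\tau)}{\sinh s}. \tag{9}
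$$

One has $K_1=0$ and $K_2,\dots,K_5=0.672,\ 0.773,\ 0.781,\ 0.764$. The series in Eq. (8) converges geometrically.

The relative error of the deformation $n(z)-n\phi_0^2$ is $O(nl^2)$, and $O(\lambda)$ at weak coupling. For dimers, the couplings omitted from Eq. (1) change the last parenthesis of Eq. (8) only at order $a_F^3$. The atomic density is $2[n(z)+\langle z_d^2\rangle n''(z)/8]$, up to terms of order $a_F^4$.

Only $k=1$ contributes to the second moment of Eq. (8), so

$$
\sigma^2=1+\frac{\langle z_d^2\rangle}{2}+\frac{\mathcal C}{n}\left[\sqrt{2\pi}\left(\frac1a+\frac r4\right)-2\right]. \tag{10}
$$

The transverse width thus measures the contact. As $n\to0$ at fixed $a$, one has $\mathcal C\simeq2\pi n^2/\ln^2(na_{2D}^2)$. The broadening then vanishes as $n/\ln^2n$, whereas the GP formula is linear in $n$.

Finally, let $P_j$ be the fraction of dimers in transverse level $j$. Through second order (Appendix E),

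$$
\sum_{j\ge1}P_jy^j=\alpha\lambda\ln\frac{2+\sqrt3}{2+\sqrt{4-(1+y)^2}}+\lambda^2\sum_{k\ge1}\frac{d_k\,y^{2k}}{4k^2},\qquad d_k=\frac1{16^k}\binom{2k}{k}. \tag{11}
$$

The second term is the deformation of the condensate and lies mostly in $j=2$. At this order, it is all that is captured by projecting $\sqrt{n(z)}$ onto oscillator states, as done in Ref. [2]. The first term comes from pair collisions, and its total weight is $1.51/(nl^2)$ times that of the second. It also populates odd levels; for example, $P_1=(2/\sqrt3-1)\alpha\lambda$.

To summarize, we have completed the equation of state of confined dimers at third order and extended the width from first to third order. We have also expressed the low-density profile through the contact. The expansions require $\alpha$, $\lambda$ and $\alpha|\mathcal L|$ to be small, and fourth-order terms may matter at the strongest coupling of Ref. [2]. We have not compared them with Monte Carlo data. Such a comparison should use the second moment rather than a Gaussian fit, since the profile is non-Gaussian already at first order.

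## Appendix A: Gross–Pitaevskii energy to third order

Let $\phi_j$ be the oscillator states, $h\phi_j=j\phi_j$, and let $U=\sqrt{2\pi}\,\phi_0^2$, so that $U_{00}=1$. The GP energy per particle above $1/2$ is the minimum of

$$
\langle\phi|h|\phi\rangle+\frac\lambda2\sqrt{2\pi}\int\phi^4dz .
$$

The range $r$ changes the coupling by a relative amount $O(ar)$. Through third order it therefore matters only in the leading term, where it is contained in $\lambda$.

Write $\phi=\sqrt{1-\|\xi\|^2}\,\phi_0+\xi$ with $\xi\perp\phi_0$. The functional becomes

$$
\frac\lambda2+\langle\xi|h|\xi\rangle+2\lambda\langle\phi_0|U|\xi\rangle+\lambda\langle\xi|3U-1|\xi\rangle+O(\lambda\xi^3). \tag{A1}
$$

Its minimizer is $\xi=\lambda\xi_1+O(\lambda^2)$, with $\xi_1=-\sum_{j>0}U_{0j}\phi_j/j$. The minimum is $\lambda/2-S\lambda^2+\kappa\lambda^3+O(\lambda^4)$, where

$$
S=\sum_{j>0}\frac{U_{0j}^2}{j},\qquad \kappa=\langle\xi_1|3U-1|\xi_1\rangle .
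$$

The Hermite generating function gives

$$
F_u\equiv\phi_0\sum_{k\ge0}\frac{(-u/8)^k}{k!}H_{2k}=\frac{\phi_0\,e^{-uz^2/(2-u)}}{\sqrt{1-u/2}} . \tag{A2}
$$

Since $F_1=U\phi_0$, we have $F_u=\sum_ku^kU_{0,2k}\phi_{2k}$ and $U_{0,2k}^2=d_k$. Hence

$$
S=\sum_{k\ge1}\frac{d_k}{2k}=\ln(8-4\sqrt3), \tag{A3}
$$

in agreement with Ref. [3]. A Gaussian integral gives $\langle F_u|U|F_{u'}\rangle=[1-(u+u')/4]^{-1/2}=\sum_pd_p(u+u')^p$. Therefore

$$
\kappa=\frac34\sum_{k,k'\ge1}\binom{k+k'}{k}\frac{d_{k+k'}}{kk'}-\frac14\sum_{k\ge1}\frac{d_k}{k^2}=0.05106-0.03287 . \tag{A4}
$$

We will also need

$$
w\equiv\lambda\sqrt{2\pi}\int\phi^4dz=\lambda-4S\lambda^2+O(\lambda^3). \tag{A5}
$$

## Appendix B: Response of the 2D scattering length to the trap

The relative Hamiltonian of two bosons is $-\nabla^2+z^2/4$. Its transverse states are $\chi_j$, with $\chi_0=(2\pi)^{-1/4}e^{-z^2/4}$. The center of mass is in the state $\Phi_0(Z)\propto e^{-Z^2}$. Put $s_j=\chi_j(0)/\chi_0(0)$, which vanishes for odd $j$.

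Outside the range of the interaction, the threshold solution is that of a point source,

$$
\psi=\chi_0(z)\ln\frac\rho{a_{2D}}-\sum_{j>0}s_j\chi_j(z)\,\mathrm K_0(\sqrt j\,\rho), \tag{B1}
$$

where $\mathrm K_0$ is the modified Bessel function. To first order, a change $\delta V$ of the trap acts through its average over $\Phi_0$. After subtracting the shift of the threshold, this average is

$$
Q(z)=\langle\Phi_0|\delta V(Z+\tfrac z2)+\delta V(Z-\tfrac z2)|\Phi_0\rangle-2\langle\phi_0|\delta V|\phi_0\rangle ,
$$

and it satisfies $Q_{00}=0$.

Apply Green's identity to the perturbed and unperturbed solutions in a large cylinder. The surface term is $2\pi\,\delta\ln a_{2D}$, so

$$
\delta\ln a_{2D}^2=\frac1\pi\int\psi^2Q\,d^3x-\sqrt{\frac\pi2}\,r\,Q(0). \tag{B2}
$$

The last term accounts for the core. Near the origin $\psi\simeq-A/|\mathbf x|$ with $A^2=\sqrt{2\pi}/4$. By Bethe's formula [17], the true norm in the core differs from that of Eq. (B1) by $-2\pi rA^2$.

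Let $E_*=4e^{-2\gamma}/a_{2D}^2$. The required radial integrals are

$$
\int\mathrm K_0(\sqrt j\rho)\ln\frac{\rho}{a_{2D}}\,d^2\rho=\frac\pi j\ln\frac{E_*}j,\qquad
\int\mathrm K_0(\sqrt j\rho)\,\mathrm K_0(\sqrt{j'}\rho)\,d^2\rho=\pi f_{jj'},
$$

where

$$
f_{jj'}=\frac{\ln(j/j')}{j-j'}=\int_0^\infty\frac{ds}s\int_0^sd\tau\,e^{-j\tau-j'(s-\tau)} . \tag{B3}
$$

It follows that

$$
\frac1\pi\int\psi^2Q\,d^3x=-2\sum_{j>0}\frac{s_jQ_{0j}}j\ln\frac{E_*}j+\sum_{j,j'>0}s_js_{j'}Q_{jj'}f_{jj'} . \tag{B4}
$$

To evaluate the sums, define

$$
V_k=\frac{(-1/8)^k}{k!}\int\delta V\,\phi_0^2H_{2k}\,dz .
$$

Odd $\delta V$ gives $Q=0$, so by linearity it suffices to take $\delta V=\cos qz$. Then $V_k=e^{-q^2/4}(q^2/8)^k/k!$ and $Q=2e^{-q^2/8}\cos(qz/2)-2e^{-q^2/4}$.

Mehler's formula gives

$$
\sum_js_ju^{j/2}\chi_j=\frac{\chi_0\,e^{-uz^2/[2(1-u)]}}{\sqrt{1-u}} .
$$

The product of two such functions is a Gaussian of weight $(1-uu')^{-1/2}$ and variance $(1-u)(1-u')/(1-uu')$. For $u=e^{-2\tau}$ and $u'=e^{-2(s-\tau)}$, this variance is $1-\zeta$, with $\zeta$ as in Eq. (9). Integrating $Q$ against it yields

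$$
\sum_{j,j'\ge0}s_js_{j'}u^{j/2}u'^{\,j'/2}Q_{jj'}=\frac2{\sqrt{1-uu'}}\sum_{k\ge1}V_k\zeta^k . \tag{B5}
$$

Setting $u'=0$, for which $\zeta=u$, gives $s_{2k}Q_{0,2k}=2V_k$. Also $Q(0)=2\sum_{k\ge1}V_k$. Removing the terms with $j=0$ or $j'=0$ from Eq. (B5) and using Eq. (B3), we find

$$
\sum_{j,j'>0}s_js_{j'}Q_{jj'}f_{jj'}=2\sum_{k\ge1}V_kM_k,\qquad
M_k=\int_0^\infty\frac{ds}s\left[\frac{I_k(s)}{\sqrt{1-e^{-2s}}}-\frac{1-e^{-2ks}}k\right], \tag{B6}
$$

with $I_k=\int_0^s\zeta^kd\tau$. Consequently,

$$
\delta\ln a_{2D}^2=2\sum_{k\ge1}V_k\left[M_k-\frac1k\ln\frac{E_*}{2k}-\sqrt{\frac\pi2}\,r\right]. \tag{B7}
$$

Frullani's integral gives $M_k-M_1/k=K_k-(\ln k)/k$. To fix $M_1$, take $r=0$ and $\delta V=z^2\delta\omega$. The only nonzero $V_k$ with $k\ge1$ is then $V_1=-\delta\omega/4$. Restoring $\omega$ in Eq. (2) gives $\delta\ln a_{2D}^2=[1/(2\alpha)-1]\delta\omega$. Comparison with Eq. (B7) yields $M_1=2+b-\ln2$, and so

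$$
M_k=K_k+\frac{2+b-\ln2k}{k}. \tag{B8}
$$

Substituting this into Eq. (B7), with $\ln E_*=1/\alpha+b$, we obtain

$$
\delta\ln a_{2D}^2=2\sum_{k\ge1}V_k\left[K_k-\frac{\alpha^{-1}-2}k-\sqrt{\frac\pi2}\,r\right]. \tag{B9}
$$

Together with Eq. (7), this is Eq. (8).

There are two checks. First, expanding Eq. (B5) in $u$ and $u'$ gives directly

$$
M_1=-1+\sum_{p\ge1}\frac{(3/2)_p}{p!}\left[\ln\left(1+\frac1p\right)-\frac1{p+1}\right]=0.062,
$$

which agrees with $2+\ln(B/2\pi)$. Second, the $r$ dependence of the $k=1$ term agrees with the frequency derivative of Eq. (2). This confirms the coefficient $-r/4$.

For the numerical values, put $\eta=2/(e^{2s}-1)$. Integrating $\partial_\tau(\zeta^{k-1}\partial_\tau\zeta)$ over $\tau$ gives

$$
kI_k=1+\eta\left[2(k-1)I_{k-2}-(2k-1)I_{k-1}\right],\qquad I_0=s .
$$

Equation (9) is then a single integral whose integrand is smooth in $\sqrt s$. We evaluated it by hand with the trapezoidal rule of step $1/2$ in $\sqrt s$. This gives the quoted $K_k$ and

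$$
\mathcal K\equiv\sum_{k\ge1}d_kK_k=0.0206 . \tag{B10}
$$

## Appendix C: Zero-point energy of the deformed condensate

Here we may set $r=0$. Let $W=\lambda\sqrt{2\pi}\,\phi^2$ be the mean-field potential and $\mu$ the GP eigenvalue. The operator $h+W-\mu$ has ground state $\phi$ with eigenvalue $\epsilon_0=0$, and excited eigenvalues $\epsilon_j=j+O(\lambda)$. We work in its eigenbasis, where $W_{00}=w$.

For in-plane kinetic energy $\varepsilon$, put $E_j=\varepsilon+\epsilon_j$ and $G_j=E_j/(E_j^2+\nu^2)$. The Bogoliubov energy per area is

$$
e_1=\frac12\int_0^\infty\frac{d\varepsilon}{2\pi}\int_{-\infty}^\infty\frac{d\nu}{2\pi}\,\mathrm{Tr}\left[\ln(1+2WG)-2WG\right]. \tag{C1}
$$

The usual 3D subtraction in the term of second order in $W$ is understood.

Only $W_{00}$ must be kept to all orders. Doing so replaces $G_0$ by $\tilde G_0=\varepsilon/(\Omega^2+\nu^2)$, with $\Omega^2=\varepsilon^2+2w\varepsilon$. A term with $p$ factors of $\tilde G_0$ has at least $2p$ matrix elements other than $W_{00}$. In the infrared region $\varepsilon,\nu\sim\lambda$ it is therefore $O(\lambda^{p+2})$. Through order $\lambda^3$, three contributions remain.

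*(i) The lowest mode and all terms of second order in $W$.* With a cutoff $\varepsilon<X$, the lowest mode alone gives

$$
\int_0^X\frac{d\varepsilon}{4\pi}(\Omega-\varepsilon-w)=\frac{w^2}{8\pi}\left(\ln\frac w{2X}+\frac12\right)
$$

for large $X$. The second-order term of Eq. (C1) is

$$
-\frac12\int\frac{d\varepsilon}{2\pi}\sum_{i,j}\frac{W_{ij}^2}{E_i+E_j}.
$$

This is $n^2/2$ times the second Born term for two particles in the potential $z^2/2+W$. At energy $E$ near threshold, their amplitude is $4\pi/[1/\alpha_W+b_W-\ln(-E)]$, with $4\pi\alpha_Wn=w$. Its second Born term is $-4\pi\alpha_W^2[b_W-\ln(-E)]$.

The part of this term with $i=j=0$ and $\varepsilon<X$ is $-4\pi\alpha_W^2\ln[2X/(-E)]$, and it has already been counted. The rest contributes $-w^2(b_W-\ln2X)/8\pi$. The sum is $w^2(\ln w+\frac12-b_W)/8\pi$.

To find $b_W$, use Eq. (B9) with $\delta V=\lambda U$, for which $V_k=\lambda d_k$. This gives

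$$
\delta\ln E_*=\frac{4S\lambda}{\alpha}-\lambda(8S+2\mathcal K).
$$

The first term is the change of $1/\alpha_W$ implied by Eq. (A5). Hence $b_W=b-\lambda(8S+2\mathcal K)$, and

$$
e_1^{(i)}=\frac{\lambda^2}{8\pi}\left(\mathcal L+\frac12\right)+\frac{\lambda^3}{4\pi}\left(\mathcal K-4S\mathcal L\right). \tag{C2}
$$

*(ii) One dressed lowest mode and one excited mode.* After the frequency integral, these terms are

$$
-\sum_{j>0}W_{0j}^2\int\frac{d\varepsilon}{2\pi}\,\frac{\varepsilon}{\Omega\,(\Omega+E_j)} .
$$

Their value at $w=0$ is contained in (i) and must be subtracted. Put $y=\Omega+\varepsilon$, so that $\varepsilon=y^2/[2(y+w)]$ and $d\varepsilon/\Omega=dy/(y+w)$. To the required order, the subtracted $\varepsilon$ integral is

$$
\frac12\int_0^\infty\frac{dy}{y+j}\left[\frac{y^2}{(y+w)^2}-1\right]=-\frac wj\left(\ln\frac jw-\frac12\right)+O(w^2\ln w).
$$

Therefore

$$
e_1^{(ii)}=\frac{\lambda^3}{4\pi}\left[\sum_{k\ge1}\frac{d_k}k\ln\frac{2k}\lambda-S\right]. \tag{C3}
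$$

*(iii) Cubic terms with at most one index equal to zero.* These are infrared finite, so we can set $W=\lambda U$ and $E_j=\varepsilon+j$. The frequency integral gives a sum of the type found in Ref. [9],

$$
e_1^{(iii)}=\lambda^3\int\frac{d\varepsilon}{2\pi}\sum_{i,j,i'}{}'\;\frac{U_{ij}U_{ji'}U_{i'i}}{(2\varepsilon+i+j)(2\varepsilon+j+i')} . \tag{C4}
$$

With $p=i+j$ and $p'=j+i'$, the integral over $\varepsilon$ equals $f_{pp'}/4\pi$. Summing over all $p,p'>0$ also includes the terms with $i=i'=0$. These amount to $\lambda^3S/4\pi$ and must be removed.

Since $U_{ij}=\sqrt{2\pi}\langle ij|\delta(z_1-z_2)|00\rangle$, we have $\sum_{i+j=p}U_{ij}|ij\rangle=s_p|\Phi_0\chi_p\rangle$. At fixed $p$ and $p'$, the numerators therefore sum to

$$
s_ps_{p'}\langle\Phi_0\chi_p|U(z_1)|\Phi_0\chi_{p'}\rangle=s_ps_{p'}\left(\delta_{pp'}+\tfrac12Q_{pp'}\right),
$$

where $Q$ is evaluated for $\delta V=U$. Moreover,

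$$
\sum_{p>0}\frac{s_p^2}{p}=\int_0^1\frac{du}{2u}\left[(1-u)^{-1/2}-1\right]=\ln2 .
$$

With Eq. (B6), this gives

$$
e_1^{(iii)}=\frac{\lambda^3}{4\pi}\left[\ln2+\sum_{k\ge1}d_kM_k-S\right]. \tag{C5}
$$

We now add Eqs. (C2), (C3) and (C5). By Eq. (B8), the sums containing $\ln2k$ cancel. Dividing by $n=\lambda/4\pi\alpha$, we obtain

$$
\frac{e_1}n=\frac{\alpha\lambda}2\left(\mathcal L+\frac12\right)+\alpha\lambda^2\left(\beta-6S\mathcal L\right)+O(\alpha\lambda^3), \tag{C6}
$$

$$
\beta=\ln2+2S+2\mathcal K=0.873 . \tag{C7}
$$

The logarithm can be checked independently. Phonons of speed $v$ contribute $(v^4/8\pi)\ln v^2$ to the energy per area. Appendix A gives $v^2=n\,\partial_n\mu=\lambda-6S\lambda^2$, which reproduces the coefficient $-6S$.

As a second check, consider a periodic box of width $L_z$. There $W$ is constant, and the only $\lambda^3$ term is the analog of $\ln2$ in Eq. (C5), namely $\sum_{p\ne0}(L_z/2\pi p)^2=L_z^2/12$. The result $\lambda^3L_z^2/48\pi$ equals the cubic term of Ref. [7].

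## Appendix D: Total energy and Hellmann–Feynman width

A contribution with $\ell$ loops to the energy per particle is of order $\alpha^\ell\lambda^p$, with $p\ge1$. Third order thus requires the GP energy through $\lambda^3$, one loop through $\alpha\lambda^2$, and the two-loop term $\alpha^2\lambda$. The terms with $p=1$ are of leading order in density, so they belong to the universal 2D equation of state.

With $L=|\ln na_{2D}^2|$ and $C_0=\ln\pi+2\gamma$, that equation of state is [4,5]

$$
\frac{E_{2D}}N=\frac{2\pi n}{L+\ln L-C_0-\frac12+\left(\ln L-C_0-\frac34+c\right)/L+\dots}. \tag{D1}
$$

The calculation of Ref. [4] gives $c\simeq2.55$. The Monte Carlo fit used in Ref. [2] corresponds to $c=3.0(1)$.

Equations (2) and (3) imply $L=1/\alpha+\ln\alpha+C_0-\mathcal L$. The denominator of Eq. (D1) is then

$$
\frac1\alpha-\left(\mathcal L+\frac12\right)+\alpha\left(c-\frac34-\mathcal L\right)+O(\alpha^2),
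$$

and inverting it gives Eq. (5). The first two terms of Eq. (5) agree with Appendices A and C. Adding the terms with $p\ge2$ from those appendices gives Eq. (4).

Applied to the fermionic Hamiltonian, the Hellmann–Feynman theorem gives $\sigma^2=2\,\partial_\omega(E/N)$ at $\omega=1$, with $n$, $a$ and $r$ fixed. The internal energy is $\varepsilon_b(\omega)=\varepsilon_b(0)+\omega^2\langle z_d^2\rangle/8+O(a_F^6)$, and the zero-point energy is $\omega/2$. Restoring $\omega$ in the other terms, we have

$$
\frac1\alpha=\sqrt{2\pi}\left(\frac1{a\sqrt\omega}-\frac{r\sqrt\omega}4\right),\qquad \mathcal L=\ln\frac\lambda\omega-b .
$$

The terms $\lambda^2$ and $\alpha\lambda^2$ carry a factor $1/\omega$, and $\lambda^3$ carries $1/\omega^2$.

To the required order, $2\partial_\omega\ln\alpha=2\partial_\omega\ln\lambda=1+ar/2$, where $ar/2$ matters only in the term $\lambda/2$. Every other term follows from

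$$
2\partial_\omega\left[\alpha^\ell\lambda^p\omega^{1-p}F(\mathcal L)\right]=\alpha^\ell\lambda^p\left[(\ell+2-p)F-F'\right]. \tag{D2}
$$

This gives Eq. (6). Inserting $\mathcal C/n=\alpha^2\partial_\alpha(E_{2D}/N)$, taken at fixed $n$, into Eq. (10) reproduces all terms of Eq. (6) with $p=1$.

## Appendix E: Populations of the transverse levels

The population $P_j$ is the derivative of $E/N$ with respect to the energy of level $j$. Through second order, that energy enters only through $S$ and $a_{2D}$. Differentiating $-\lambda^2\sum_jU_{0j}^2/j$ with respect to the denominator gives $\lambda^2U_{0j}^2/j^2$, which is the second term of Eq. (11).

For the first term, apply Eq. (B4) with $\delta V$ replaced by the projector onto $\phi_j$, $j\ge1$. The range correction is of higher order. In the state $|\Phi_0\chi_p\rangle$, the $p$ quanta are shared binomially between the two particles. Hence $Q_{pp'}=2^{1-p}\binom pj\delta_{pp'}$.

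Using $s_{2k}^2=4^kd_k$, the collisional population is

$$
P_j^{\rm coll}=\frac{\mathcal C}n\sum_{k\ge1}\frac{d_k}k\binom{2k}j . \tag{E1}
$$

At leading order $\mathcal C/n=\alpha\lambda/2$. Multiply Eq. (E1) by $y^j$ and sum over $j\ge1$, using

$$
\sum_{k\ge1}\frac{d_kx^{2k}}k=2\ln\frac{4}{2+\sqrt{4-x^2}}
$$

at $x=1+y$ and at $x=1$. The result is the first term of Eq. (11).

## References

[1] D. S. Petrov, C. Salomon, and G. V. Shlyapnikov, Phys. Rev. Lett. **93**, 090404 (2004).

[2] G. Midei, J. Boronat, and G. E. Astrakharchik, arXiv:2512.09753.

[3] K. Merloti, R. Dubessy, L. Longchambon, M. Olshanii, and H. Perrin, Phys. Rev. A **88**, 061603(R) (2013).

[4] C. Mora and Y. Castin, Phys. Rev. Lett. **102**, 180404 (2009).

[5] G. E. Astrakharchik, J. Boronat, J. Casulleras, I. L. Kurbakov, and Yu. E. Lozovik, Phys. Rev. A **79**, 051602(R) (2009).

[6] A. B. Tacla and C. M. Caves, Phys. Rev. A **84**, 053606 (2011).

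[7] T. Ilg, J. Kumlin, L. Santos, D. S. Petrov, and H. P. Büchler, Phys. Rev. A **98**, 051604(R) (2018).

[8] P. Zin *et al.*, *Self-consistent description of Bose-Bose droplets: harmonically trapped quasi-2D droplets*, arXiv:2202.10113.

[9] A. Pricoupenko and D. S. Petrov, arXiv:2012.10429.

[10] P. R. Johnson, D. Blume, X. Y. Yin, W. F. Flynn, and E. Tiesinga, New J. Phys. **14**, 053037 (2012).

[11] S. Tan, Ann. Phys. (N.Y.) **323**, 2971 (2008); F. Werner and Y. Castin, Phys. Rev. A **86**, 053633 (2012).

[12] M. He and Q. Zhou, arXiv:1708.00135; A. Rançon and N. Dupuis, arXiv:2212.06857.

[13] A. Deltuva, Phys. Rev. A **96**, 022701 (2017).

[14] E. Braaten, H.-W. Hammer, and S. Hermans, Phys. Rev. A **63**, 063609 (2001); S. Tan, Phys. Rev. A **78**, 013636 (2008).

[15] D. S. Petrov and G. V. Shlyapnikov, Phys. Rev. A **64**, 012706 (2001).

[16] P. Naidon, E. Tiesinga, W. F. Mitchell, and P. S. Julienne, New J. Phys. **9**, 19 (2007).

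[17] H. A. Bethe, Phys. Rev. **76**, 38 (1949).
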